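\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\title{The giant strong component of a random digraph with given degrees,\\ down to the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the giant strongly connected component of the directed configuration model throughout the supercritical phase. The only restriction on the tails of the degrees is a condition of Lindeberg type, whose threshold cannot be raised. No moment needs to be bounded and the degree distribution need not converge. Under a second moment form of the condition we show that the fluctuations are Gaussian. In the barely supercritical regime with light tails we also show that all other non-trivial components are cycles, and we find the limit law of the $j$th longest. Finally, we find the size of the linear giant in a uniformly random simple digraph with given degrees, when either the first moment converges or the maximum degree is $o(\sqrt m)$.
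\end{abstract}

\section{Introduction}
\subsection{The directed configuration model}
Let $\bd=((a_1,b_1),\ldots,(a_n,b_n))$ be a sequence of pairs of non-negative integers with $\sum a_v=\sum b_v=m$, and let $\Delta$ be its largest entry. Attach $a_v$ in-stubs and $b_v$ out-stubs to each vertex $v$, and match the out-stubs to the in-stubs uniformly at random. The resulting multi-digraph $G(\bd)$ is the directed configuration model of Cooper and Frieze~\cite{CF}. We write $\cC_j$ for its $j$th largest strongly connected component (\emph{strong component} for short), which has $|\cC_j|$ vertices and $e(\cC_j)$ edges. A strong component is \emph{non-trivial} if it has an edge. All limits are taken along a sequence of degree sequences, and whp means with probability tending to $1$. Put
\[
Q=\frac1m\sum_v a_vb_v-1,\quad R^-=\frac1m\sum_v a_vb_v(a_v-1),\quad R^+=\frac1m\sum_v a_vb_v(b_v-1),\quad \lambda=\frac{mQ^3}{R^-R^+}.
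\]

Coulson~\cite{C} described the strong components when $\lambda\to-\infty$. We are concerned with the other side of the phase transition, where the giant component is born. When the degrees have heavy tails, $\lambda$ is not the right measure of the distance from criticality, so we begin with the parameters that replace it.

\begin{definition}
Let $p_v(s)=1-(1-s)^{a_v}$ and $q_v(t)=1-(1-t)^{b_v}$, and let
\[
f(s)=\sum_v b_v(p_v(s)-s),\qquad g(t)=\sum_v a_v(q_v(t)-t).
\]
Both functions have slope $mQ$ at $0$ and are non-positive at $1$. If $Q>0$ they are strictly concave, and we let $x$ and $y$ be their respective zeros in $(0,1]$. If $Q\le0$, let $x=y=0$. Write $p_v=p_v(x)$ and $q_v=q_v(y)$, take independent $A_v\sim\Bin(a_v,x)$ and $B_v\sim\Bin(b_v,y)$, and set
\begin{gather*}
N=\sum_v p_vq_v,\qquad L=mxy,\qquad h_v=xa_v+yb_v,\qquad w_v=xa_vq_v+yb_vp_v,\\
\kappa^-=y\sum_v b_v\bP(A_v\ge2),\qquad \kappa^+=x\sum_v a_v\bP(B_v\ge2),\qquad \kappa=\min(\kappa^-,\kappa^+).
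\end{gather*}
\end{definition}

The numbers $x$ and $y$ are the survival probabilities of the branching processes which model a backward and a forward search from an edge. These processes predict that $v$ has degrees $(A_v,B_v)$ in the giant if both are positive, and lies outside the giant otherwise. So $N$ and $L$ are the predicted numbers of vertices and edges of the giant, and $w_v$ is the predicted total degree of $v$ in it. Likewise $\kappa^+$ counts the edges of the giant that enter a vertex at which it branches forwards, and $\kappa^-$ is the backward analogue.

\begin{condition}\label{cond}
We have $Q>0$, and
\begin{enumerate}[i)]
\item $\kappa\to\infty$,
\item $\sum_{v:\,h_v>\delta\sqrt\kappa}w_v=o(\kappa)$ for every $\delta>0$.
\end{enumerate}
\end{condition}

Our main result says that this suffices for the prediction to be correct.

\begin{theorem}\label{thm:main}
Under Condition~\ref{cond},
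\[
|\cC_1|=(1+o_p(1))N\qquad\text{and}\qquad e(\cC_1)=(1+o_p(1))L.
\]
The other non-trivial strong components have $o_p(N)$ vertices and $o_p(L)$ edges in total.
\end{theorem}

We show in Section~\ref{sec:concl} that the conclusion can fail if $\kappa$ is a large constant, and also if $\max h_v$ is a small constant multiple of $\sqrt\kappa$. The next proposition gives two cases in which the condition holds. The first includes the whole range $\lambda\to\infty$ under the degree assumptions of~\cite{C}. The second treats power laws, where the critical exponents change.

\begin{proposition}\label{prop:examples}
If $Q>0$ then $\kappa\ge\lambda$. Moreover, the following hold.
\begin{enumerate}[a)]
\item If $\lambda\to\infty$, $R^\pm=\Omega(1)$ and $\Delta=o(m^{1/6})$, then Condition~\ref{cond} holds.
\item Let $0<Q\to0$, fix $\gamma^\pm\in(0,1)$ and let $T^\pm\gg Q^{-1/\gamma^\pm}$. Suppose that $\frac1m\sum_{a_v>t}a_vb_v$ is $O(t^{-\gamma^-})$ for $t\ge1$ and $\Omega(t^{-\gamma^-})$ for $1\le t\le T^-$. Suppose the same of $\frac1m\sum_{b_v>t}a_vb_v$, with $\gamma^+$ and $T^+$. Put $\beta=1/\gamma^-+1/\gamma^+$. Then $N=\Theta(mQ^\beta)$, and Condition~\ref{cond} holds if and only if $mQ^{1+\beta}\to\infty$.
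\end{enumerate}
\end{proposition}

We turn to fluctuations. For an integer $Z\ge0$ write $\bar Z=\min(Z,1)$ and $\hat Z=Z-\bar Z$, and let $(Z)_j$ be the falling factorial. Define
\begin{gather*}
S_v=q_v\bE(A_v)_2+p_v\bE(B_v)_2,\qquad c^-=\frac1{\kappa^-}\sum_v q_v\bP(A_v=1),\qquad c^+=\frac1{\kappa^+}\sum_v p_v\bP(B_v=1),\\
\zeta_v=\bar A_v\bar B_v+(c^-+c^+)\,y\,(b_v\bar A_v-A_v)+c^+(A_v\bar B_v-\bar A_vB_v),\qquad \sigma^2=\sum_v\Var\zeta_v.
\end{gather*}

\begin{theorem}\label{thm:clt}
Suppose that $Q>0$, $\kappa\to\infty$ and $\sum_vS_v=O(\kappa)$, and that $\sum_{v:\,h_v>\delta\sqrt\kappa}S_v=o(\kappa)$ for every $\delta>0$. Then Condition~\ref{cond} holds and $\sigma^2=O(N^2/\kappa)$. If also $\sigma^2=\Omega(N^2/\kappa)$, then $(|\cC_1|-N)/\sigma$ converges in distribution to a standard normal variable.
\end{theorem}

For instance, suppose that the degree distribution converges together with its second moments, that $\lim Q>0$ and that $\lim xy<1$. We check in Section~\ref{sec:clt} that the theorem then applies with $\sigma^2=\Theta(n)$. Near the critical point everything becomes explicit, and we obtain the supercritical counterpart of Coulson's theorem.

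\begin{theorem}\label{thm:barely}
Suppose that $Q\to0$ and $\lambda\to\infty$. Suppose also that for every $\delta>0$, the vertices with $Q(a_v/R^-+b_v/R^+)>\delta$ contribute a proportion $o(1)$ of each of the sums defining $R^-$ and $R^+$. Then the following hold.
\begin{enumerate}[i)]
\item $N\sim 4mQ^2/(R^-R^+)$ and $\sigma^2\sim40mQ/(R^-R^+)$, and $(|\cC_1|-N)/\sigma$ is asymptotically standard normal.
\item Whp every non-trivial strong component other than $\cC_1$ is a cycle.
\item For fixed $j\ge1$ and $\alpha>0$,
\[
\bP\Big(|\cC_{j+1}|\ge\frac\alpha Q\Big)\to1-\sum_{i=0}^{j-1}\frac{\xi_\alpha^i}{i!}e^{-\xi_\alpha},\qquad\text{where}\quad \xi_\alpha=\int_\alpha^\infty\frac{2e^{-z}-e^{-3z}}{z}\,dz.
\]
\end{enumerate}
\end{theorem}

When $R^\pm=\Omega(1)$, the tail hypothesis here holds if $Q\Delta\to0$. It also holds if $m=\Theta(n)$ and $a_vb_v(a_v+b_v)$ is uniformly integrable for a uniformly random vertex $v$.

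Let $G^*(\bd)$ be a uniformly random simple digraph with degrees $\bd$, where simple means without loops or repeated edges. Theorem~\ref{thm:main} and Theorem~\ref{thm:barely}~ii) pass to $G^*(\bd)$ whenever $G(\bd)$ is simple with probability bounded away from zero. This is so if the degree distribution converges together with its second moments (see~\cite{CP}). For a giant of linear size we can do much better. Let $J$ be the sum of the $\Delta$ largest values of $a_v+b_v$.

\begin{theorem}\label{thm:simple}
Let $\bd$ be the degree sequence of a simple digraph. Suppose that $J=o(m)$, and that $\sum_{a_v\ne1}b_v$ and $\sum_{b_v\neq1}a_v$ are $\Omega(m)$. Then $G^*(\bd)$ has a strong component with $N+o_p(m)$ vertices and $L+o_p(m)$ edges, and the largest number of edges in any other is $o_p(m)$.
\end{theorem}

We have $J=o(m)$ if $\Delta=o(\sqrt m)$, and this bound on $\Delta$ is best possible. We also have $J=o(m)$ if the degree distribution converges together with its finite, positive mean.

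\subsection{Previous work}
The phase transition in the binomial random digraph $D(n,p)$ was found by Karp~\cite{K} and \L uczak~\cite{L}. For $np=1+\eps$ with $\eps\to0$ and $\eps^3n\to\infty$, \L uczak and Seierstad~\cite{LS} showed that the giant has $(4+o(1))\eps^2n$ vertices and that the other components have order $O(1/\eps)$. Pittel and Poole~\cite{PP} proved a central limit theorem for fixed $\eps$. Their variance is $(40\eps+O(\eps^2))n$, in agreement with the constant in Theorem~\ref{thm:barely}.

For given degrees, the earlier results on the giant concern $Q$ bounded away from zero. Cooper and Frieze~\cite{CF} found its size under assumptions which include $\Delta=o(n^{1/12})$, and Graf~\cite{G} proved its existence with $\Delta=o(n^{1/4})$. The strongest result we know of is the law of large numbers of Cai and Perarnau~\cite{CP}, which assumes that the second moments converge. Van der Hofstad and Pandey~\cite{HP} gave a criterion for the giant of a locally convergent sequence of digraphs to have the size predicted by the local limit.

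At criticality the component sizes have random limits, as shown by Goldschmidt and Stephenson~\cite{GS} for $D(n,p)$ and by Donderwinkel and Xie~\cite{DX} for independent identically distributed degrees. For $\lambda\to\infty$, Coulson~\cite{C} announced that the largest component has order $nQ^2/(R^-R^+)$ under conditions similar to those of that paper. To our knowledge no proof has appeared.

In the undirected setting, the barely supercritical giant was studied by Janson and Luczak~\cite{JL2}, Riordan~\cite{R}, and van der Hofstad, Janson and Luczak~\cite{HJL}. Bollob\'as and Riordan~\cite{BR} found the linear giant under a first moment condition, and Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} gave a criterion for its existence with no tail condition. Critical exponents for directed power law networks were studied non-rigorously in~\cite{S}.

Our proofs borrow several ideas. Pittel and Poole~\cite{PP} approach the giant by deleting sources and sinks. Running a deletion or an exploration by means of independent labels on the stubs is the method of Janson and Luczak~\cite{JL1,JL2}. The role of cycles with no entrance or no exit was identified by P\'erez-Gim\'enez and Wormald~\cite{PW}. The parameter $J$ and Lemma~\ref{lem:switch} are modelled on work of Gao and Ohapkin~\cite{GO}, and the last step of Section~\ref{sec:simple} follows the scheme of~\cite{CP,HP}. The two main further ingredients are an exact description of the outcome of the deletion by two random numbers (Lemma~\ref{lem:core}), and a connectivity lemma which needs no moment bound (Lemma~\ref{lem:conn}).

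\subsection{Organization}
Section~\ref{sec:bounds} collects some inequalities and proves Proposition~\ref{prop:examples}. In Section~\ref{sec:core} we describe the core of $G(\bd)$ and show that suitable cores are almost strongly connected. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorems~\ref{thm:clt} and~\ref{thm:barely} in Section~\ref{sec:fine}, and Theorem~\ref{thm:simple} in Section~\ref{sec:simple}. Section~\ref{sec:concl} contains the examples showing sharpness and some open questions.

\section{Binomial Bounds}\label{sec:bounds}
Give every stub an independent label, uniform in $(0,1)$. Let $A_v(s)$ be the number of in-stubs of $v$ with label less than $s$, and $B_v(t)$ the number of out-stubs of $v$ with label less than $t$. We take $A_v=A_v(x)$ and $B_v=B_v(y)$.

\begin{lemma}\label{lem:bin}
Let $Z(s)$ be the number of labels less than $s$ among $d$ given stubs, and write $Z=Z(s)$.
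\begin{enumerate}[i)]
\item Let $0<\theta\le1$. Given $Z$, the means of $\bar Z(\theta s)$, $\hat Z(\theta s)$ and $\mathbf 1\{Z(\theta s)\ge2\}$ are at least $\theta\bar Z$, $\theta^2\hat Z$ and $\theta^2\mathbf 1\{Z\ge2\}$ respectively.
\item As $s$ decreases, $Z(s)/s$ and $(Z(s))_2/s^2$ are martingales and $\bar Z(s)/s$ is a submartingale.
\item Given $Z\ge j$, the variable $Z-j$ is stochastically dominated by $\Bin(d,s)$. Moreover,
\[
ds\le(1+ds)\bP(Z\ge1),\qquad \bE\hat Z\le(1+ds)\bP(Z\ge2),\qquad \bE(Z)_2\le2(1+ds)\bE\hat Z.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Given the labels which are at least $s$, each of the other $Z$ stubs is counted in $Z(\theta s)$ independently with probability $\theta$. If the first of them is counted, then $\hat Z(\theta s)$ is the number of the remaining $Z-1$ that are counted. This gives i) and ii).

For the domination in iii), inspect the stubs in turn until $j$ labels below $s$ have been found. The first two inequalities follow. For the third, let $Z'\sim\Bin(d-1,s)$. Then
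\[
\bE(Z)_2=ds\,\bE Z'\le(1+ds)\,ds\,\bP(Z'\ge1)=(1+ds)\bE[Z;Z\ge2]\le 2(1+ds)\bE\hat Z.\qedhere
\]
\end{proof}

The next lemma is a maximal inequality of a standard kind.

\begin{lemma}\label{lem:max}
Let $(\phi_i,\psi_i)$ be finitely many independent pairs of bounded, non-negative, non-decreasing random step functions on $[s_0,s_1]$ and $[t_0,t_1]$. Put $Z_i(s,t)=\phi_i(s)\psi_i(t)-\phi_i(s_0)\psi_i(t_0)$. Then, for an absolute constant $C$,
\[
\bE\sup_{s,t}\Big|\sum_i\big(Z_i(s,t)-\bE Z_i(s,t)\big)\Big|^2\le C\sum_i\bE Z_i(s_1,t_1)^2.
\]
\end{lemma}
\begin{proof}
By symmetrisation, the left side is at most $4\bE\sup|\sum\epsilon_iZ_i(s,t)|^2$, where the $\epsilon_i$ are independent uniform signs. Condition on the functions and let $r^2=\sum Z_i(s_1,t_1)^2$. The function $\Phi(s)=\sum(\phi_i(s)-\phi_i(s_0))^2\psi_i(t_1)^2$ takes values in $[0,r^2]$, and for $s<s'$,
\[
\sum_i(Z_i(s',t)-Z_i(s,t))^2\le\Phi(s')-\Phi(s).
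\]
The same holds in the other coordinate. So the vectors $(Z_i(s,t))_i$, which have norm at most $r$, can be covered by $\nu(\eps)=O(\eps^{-4})$ Euclidean balls of radius $\eps r$. By Dudley's entropy bound (see~\cite[Section~3]{P}), the conditional $L^2$ norm of the supremum is $O\big(r\int_0^1\sqrt{\log2\nu(\eps)}\,d\eps\big)=O(r)$.
\end{proof}

Suppose now that $Q>0$. Since $\sum b_vp_v=mx$ and $\sum a_vq_v=my$, we have $\sum w_v=2L$ and
\[
K:=L-N=\sum_vq_v\bE\hat A_v=\sum_vp_v\bE\hat B_v.
\]

\begin{lemma}\label{lem:param}
We have $\kappa^\pm\le\min(L,2K)$ and $xy^2\sum_{b_v=0}a_v\le\kappa^+$. Moreover, whenever $\theta x$ (respectively $\theta y$) lies in $(0,1]$,
\begin{equation}\label{eq:slope}
\theta(1-\theta)\kappa^-\le yf(\theta x)\le(1-\theta)\kappa^-,\qquad \theta(1-\theta)\kappa^+\le xg(\theta y)\le(1-\theta)\kappa^+.
\end{equation}
\end{lemma}
\begin{proof}
We have $\kappa^+\le x\sum a_vq_v=L$ and $\kappa^+=\sum(\bE\hat A_v+p_v)\bP(B_v\ge2)\le2K$, and similarly for $\kappa^-$. The equation $g(y)=0$ says that $y\sum_{b_v=0}a_v=\sum_{b_v\ge2}a_v(q_v-y)$. The second claim follows, because $y(q_v-y)\le y(1-(1-y)^{b_v-1})\le\bP(B_v\ge2)$.

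Next, $f(s)-sf'(s)=\sum b_v\bP(A_v(s)\ge2)$. Thus $\kappa^-=-xyf'(x)$, and concavity gives the upper bound on $yf(\theta x)$. The same identity shows that the derivative of $f(s)/s$ is $-s^{-2}\sum b_v\bP(A_v(s)\ge2)$, which is non-decreasing by Lemma~\ref{lem:bin}~i). So $f(s)/s$ lies above its tangent at $x$, and this is the lower bound. The proof for $g$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
We use
\begin{equation}\label{eq:expand}
mQs-f(s)=\sum_vb_v\bE\hat A_v(s)\le\tfrac12mR^-s^2.
\end{equation}
This gives $x\ge2Q/R^-$ and $f(Q/R^-)\ge mQ^2/(2R^-)$, and by symmetry $y\ge2Q/R^+$. By~\eqref{eq:slope}, $\kappa^-\ge y\max f\ge\lambda$. Likewise $\kappa^+\ge\lambda$.

For a), it suffices to show that $\max h_v=o(\sqrt\lambda)$. This is clear if $x\Delta\le1$ and $y\Delta\le1$, so by symmetry suppose that $x\Delta>1$. Then~\eqref{eq:expand} and Lemma~\ref{lem:bin}~iii) give $mQx\ge mR^-x^2/(4x\Delta)$, that is, $R^-\le4Q\Delta$. In particular $Q=\Omega(1/\Delta)$. Since $R^+\le(1+Q)\Delta$,
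\[
\lambda\ge\frac{mQ^2}{4(1+Q)\Delta^2}=\Omega(m/\Delta^4)\gg\Delta^2,
\]
whereas $h_v\le2\Delta$.

For b), let $\rho(s)=Q-f(s)/(ms)$. This function is non-decreasing and $\rho(x)=Q$. By~\eqref{eq:expand} and Lemma~\ref{lem:bin}~iii), $\rho(s)$ has the order of $\frac1m\sum_{a_v\ge2}a_vb_v\min(1,a_vs)$. The tail bounds show that this is $O(s^{\gamma^-})$ for all $s$, and $\Omega(s^{\gamma^-})$ for $s\ge1/T^-$. Hence $x=\Theta(Q^{1/\gamma^-})$, and similarly $y=\Theta(Q^{1/\gamma^+})$.

For a small constant $\theta$ we have $\rho(\theta x)\le Q/2$, so $\kappa^-\ge yf(\theta x)\ge\theta LQ/2$. Both $\kappa^-$ and $K$ are at most $y\sum b_v\bE\hat A_v=LQ$. Arguing symmetrically for $\kappa^+$, we get $\kappa=\Theta(LQ)$ and $N\sim L=\Theta(mQ^\beta)$. Finally $w_v\le2xya_vb_v$, so whenever $D\to\infty$,
\[
\sum_{h_v>D}w_v=O\big(L(x/D)^{\gamma^-}+L(y/D)^{\gamma^+}\big)=o(\kappa).\qedhere
\]
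\end{proof}

\section{The Core}\label{sec:core}
The \emph{core} of a digraph is its largest subdigraph in which all in- and out-degrees are positive. A digraph and its core have the same non-trivial strong components.

\subsection{An exact description}
Define
\[
F(s)=\sum_v\big(b_v\bar A_v(s)-A_v(s)\big),\qquad H(s,t)=\sum_v\big(A_v(s)\bar B_v(t)-\bar A_v(s)B_v(t)\big),
\]
and write $F_v$ and $H_v$ for the summands. Then $\bE F(s)=f(s)$ and $\bE H(s,t)=sg(t)-tf(s)$. Let
\[
X=\max\{s\in[0,1]:F(s)\ge0\},\qquad Y=\max\{t\in[0,1]:H(X,t)\ge0\}.
\]
The maxima exist because the functions are left-continuous and vanish at $0$.

\begin{lemma}\label{lem:core}
For every degree sequence, $F(X)=H(X,Y)=0$. Moreover, $G(\bd)$ can be coupled with the labels so that, given the labels, its core is a configuration model with degrees $(A_v(X),B_v(Y))$ on the set of vertices for which both numbers are positive.
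\end{lemma}
\begin{proof}
We build the matching in three stages, calling a stub \emph{free} until it is matched.

In the first stage, as long as some vertex has a free out-stub but no free in-stub, we take the first such out-stub in a fixed order and match it to the free in-stub of largest label. Suppose that the free in-stubs are those with labels less than $s$. There are then $\sum A_v(s)$ free out-stubs, and a vertex with $A_v(s)\ge1$ still has all of its out-stubs. So exactly $-F(s)$ free out-stubs lie at vertices with no free in-stub. Hence $F$ is negative until the stage ends, at which point it is zero. The stage therefore leaves the degrees $(A_v(X),b_v\bar A_v(X))$.

The second stage is the same with directions reversed, and uses the labels of the free out-stubs. The number of free in-stubs at vertices with no free out-stub is now $-H(X,t)$. So this stage ends at $t=Y$ and leaves the degrees in the statement. In the third stage we match the remaining stubs uniformly at random.

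At each step of the first two stages, the free stub of largest label is uniform given the previous steps. Thus the whole matching is uniform. Delete the edges of the first two stages in the order in which they were formed. Each one, when deleted, leaves a vertex of in-degree zero or enters a vertex of out-degree zero, so none is in the core. The edges of the third stage form a digraph with positive in- and out-degrees, which is therefore the core.
\end{proof}

\subsection{Exploring a core}
In this subsection $\bd$ is a degree sequence with all $a_v,b_v\ge1$, and $k\to\infty$ is an integer such that
\begin{equation}\label{eq:k}
\sum_{a_v\ge2}b_v\ge k\qquad\text{and}\qquad\sum_{b_v\ge2}a_v\ge k.
\end{equation}
Let $M=\sum(a_v-1)=\sum(b_v-1)$, and note that $k\le2M$. We shall apply the results to the core, with fresh labels.

We explore forwards from a vertex $u$, which is initially the only discovered vertex. As long as some discovered vertex has a free out-stub, we match one such stub to the free in-stub of least label, whose vertex becomes discovered. When the labels less than $s$ have been used, the number of free out-stubs at discovered vertices is
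\[
Z(s)=\sum_{v:\ v=u\text{ or }A_v(s)\ge1}b_v-\sum_vA_v(s).
\]
Let $\tau=\inf\{s:Z(s)=0\}$. The edges that can be reached from $u$ are exactly those whose in-stub has label at most $\tau$.

Let $I(s)=A_u(s)+\sum_{v\ne u}\hat A_v(s)$, which counts the steps that discover nothing. Then $Z(s)=1-I(s)+\sum(b_v-1)$, where the sum is over the discovered vertices. Fix $k$ in-stubs at vertices of out-degree at least $2$, and let $W(s)$ count those with label less than $s$. At least $W(s)-I(s)$ vertices of out-degree at least $2$ have been discovered. Therefore
\begin{equation}\label{eq:Z}
Z\ge b_u-I,\qquad Z\ge1+W-2I,\qquad Z\ge F.
\end{equation}

\begin{lemma}\label{lem:conn}
Let $1\le D=o(\sqrt k)$, and suppose that the vertices with $\max(a_v,b_v)>D$ have total degree $r=o(k)$. Then one strong component of $G(\bd)$ contains a proportion $1-o_p(1)$ of the vertices and of the edges.
\end{lemma}
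\begin{proof}
Fix $\eps>0$. We show that $\tau\ge1-\eps$ whp, uniformly in $u$. Every vertex has an in-stub, so it follows that $u$ reaches $u'$ with probability $1-o(1)$, uniformly in $u$ and $u'$. The expected proportions of vertices and of stubs outside the strong component of a fixed vertex are then $o(1)$, which proves the lemma.

Let $\Gamma$ be the set of vertices with $\max(a_v,b_v)>D$. Let $\Lambda$ be the set of the other vertices whose degrees are not $(1,1)$. Put $s_1=\sqrt k/M$, and choose $\eta\to0$ with $D/\sqrt k+r/k=o(\eta)$. By Lemma~\ref{lem:bin}~ii) and Doob's inequalities, whp
\begin{equation}\label{eq:three}
\sum_{v\in\Gamma\cup\{u\}}A_v(s)\le\eta ks\quad\text{and}\quad\sum_{v\in\Lambda}(A_v(s))_2\le\frac{\eta ks^2}{s_1}\quad\text{for all }s,
\end{equation}
and $W(s)\ge ks/2$ for all $s\ge1/(2\eta k)$. Indeed, the three failure probabilities are at most $(r+D)/(\eta k)$, $DMs_1/(\eta k)$ and $8\eta$.

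For $s\le s_1$ these bounds give $I(s)\le2\eta ks$. If $s<1/(2\eta k)$ then $I(s)=0$, and otherwise $W(s)\ge2I(s)$. In both cases $Z(s)>0$ by~\eqref{eq:Z}.

It remains to show that whp $F>0$ on $[s_1,1-\eps]$. Let $F_\Lambda=\sum_{v\in\Lambda}F_v$ and $\phi(s)=\sum_{v\in\Lambda}b_v(p_v(s)-s)$. The function $\phi$ is concave and non-negative. Since $|\sum_\Lambda(b_v-a_v)|\le r$, we have $\bE F_\Lambda(s)\ge\phi(s)-rs$. Vertices of degree $(1,1)$ contribute nothing to $F$, so~\eqref{eq:three} gives
\begin{equation}\label{eq:Flower}
F(s)\ge\phi(s)-(r+\eta k)s-|F_\Lambda(s)-\bE F_\Lambda(s)|.
\end{equation}
Now $p_v(s)-s=(1-s)(1-(1-s)^{a_v-1})$. For $s\le1-\eps$ and $v\in\Lambda$ this is at least $\frac\eps2(a_v-1)\min(s,1/D)$, and it is at least $\eps s$ if $a_v\ge2$. Hence
\begin{equation}\label{eq:phi}
\phi(s)\ge\tfrac\eps4M\min(s,1/D)\qquad\text{and}\qquad\phi(s)\ge\tfrac\eps2ks.
\end{equation}
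So it suffices to show that the last term of~\eqref{eq:Flower} is at most $\phi(s)/2$ throughout $[s_1,1-\eps]$.

Cover this range by the intervals $[z/2,z]$ with $z=2^{-j}(1-\eps)\ge s_1$. On each of them $\phi\ge\phi(z)/2$, by concavity. Apply Lemma~\ref{lem:max} on $[0,z]$ to the functions $b_v\bar A_v$ for $v\in\Lambda$, and separately to the indicators of the single in-stubs of $\Lambda$. As $\Lambda$ has at most $3M$ stubs of each kind,
\[
\bE\sup_{s\le z}|F_\Lambda(s)-\bE F_\Lambda(s)|^2=O\Big(\sum_{v\in\Lambda}b_v^2p_v(z)+Mz\Big)=O\big(D\phi(z)+DMz\big).
\]
The probability of failure on $[z/2,z]$ is thus $O(D/\phi(z)+DMz/\phi(z)^2)$. By~\eqref{eq:phi} this is
\[
O\Big(\frac D{Mz}\Big)\quad\text{if }z\le\frac1D,\qquad O\Big(\frac D{kz}+\min\Big(\frac{D^3z}M,\frac{DM}{k^2z}\Big)\Big)\quad\text{if }z>\frac1D,
\]
with constants depending on $\eps$. Summing the geometric series gives $O(D/(Ms_1)+D^2/k)=o(1)$.
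\end{proof}

With a second moment bound we can say what lies outside the giant. Call a cycle a \emph{sink cycle} if all of its vertices have out-degree $1$, and a \emph{source cycle} if all have in-degree $1$. Any such cycle is a strong component.

\begin{lemma}\label{lem:fine}
Suppose that $\sum_v((a_v)_2+(b_v)_2)\le C_0k$ for a constant $C_0\ge1$. Then there is a strong component $\cC$ of $G(\bd)$ such that the vertices outside $\cC$ have total degree $O_p(m(\log k)^2/k)$. Whp every other non-trivial strong component is a sink cycle or a source cycle.
\end{lemma}
\begin{proof}
Let $I_0=I-A_u$. This is independent of $A_u$, and the mean and variance of $I_0(s)$ are at most $C_0ks^2$. Put $s_0=40(\log k)/k$ and $c=1/(64C_0)$. We consider three ranges for $\tau$.

First, if $\tau<s_0$ then $I(s_0)\ge b_u\geq 1$. This has probability at most $a_us_0+C_0ks_0^2$.

Secondly, let $s=2^js_0\le c$ with $j\geq 0$. If $s\le\tau<2s$, then~\eqref{eq:Z} shows that one of the events
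\begin{equation}\label{eq:events}
W(s)<ks/2,\qquad A_u(2s)>ks/8,\qquad I_0(2s)>ks/8
\end{equation}
occurs. The first two have probability at most $k^{-3}$ by Chernoff's bounds, as $a_u=O(\sqrt k)$. The third has probability $O(1/k)$ by Chebyshev's inequality.

Thirdly, $f(s)\ge ks(1-s)$. Lemma~\ref{lem:max}, applied to $F=\sum(b_v-1)\bar A_v-\sum\hat A_v$, gives $\bE\sup|F-f|^2=O(k)$. Hence $\bP(c\le\tau<2/3)=O(1/k)$.

In total, $\bP(\tau<2/3)=O(a_u(\log k)^2/k)$. Except with probability $e^{-\Omega(m)}$, more than $m/2$ in-stubs have label less than $2/3$. Call a vertex \emph{good} if it reaches more than $m/2$ edges and is reached from more than $m/2$ edges. All good vertices lie in one strong component $\cC$. By symmetry, the expected total degree of the vertices which are not good is
\[
O\Big(\frac{(\log k)^2}k\sum_u(a_u+b_u)^2\Big)=O\Big(\frac{m(\log k)^2}k\Big).
\]

Now consider another non-trivial strong component. Either it does not reach $\cC$ or it is not reached from $\cC$, and by symmetry we need only treat the first case. Whp every vertex which does not reach $\cC$ reaches at most $m/\sqrt k$ edges. If the component is not a sink cycle, it contains a vertex $u$ with $b_u\ge2$. So it suffices to show that whp no such $u$ both lies on a cycle and reaches at most $m/\sqrt k$ edges.

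Apart from an event of probability $e^{-\Omega(\sqrt k)}$, these two properties imply that $\tau<2/\sqrt k$ and that an in-stub of $u$ has label at most $\tau$. If $\tau<s_0$, then $A_u(s_0)\ge1$ and $I(s_0)\ge2$. If $s\le\tau<2s$, then $A_u(2s)\ge1$ and one of the events~\eqref{eq:events} occurs. The probability for $u$ is therefore at most
\[
a_us_0(a_us_0+C_0ks_0^2)+O(k^{-3}\log k)+O(a_uk^{-3/2}).
\]
There are $O(k)$ vertices with $b_u\ge2$, and the sum of $a_u^2$ over them is $O(k)$. So these probabilities have sum $o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first show that $(X,Y)$ is close to $(x,y)$. We then check that the degrees of the core satisfy the hypotheses of Lemma~\ref{lem:conn}.

In this section and the next, we replace each vertex of degree $(a,0)$ by $a$ vertices of degree $(1,0)$, which we call \emph{sinks}. This affects neither the non-trivial strong components nor any of our hypotheses and parameters.

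By Condition~\ref{cond} and a diagonal argument, we can choose $D$ with $\kappa^{1/4}\le D=o(\sqrt\kappa)$ and $\sum_{h_v>D}w_v=o(\kappa)$. Call $v$ \emph{heavy} if $h_v>D$, and \emph{light} otherwise. For light $v$, Lemma~\ref{lem:bin}~iii) gives
\[
q_v\bE\hat A_v\le(1+D)yb_v\bP(A_v\ge2),\quad S_v\le2(1+D)(q_v\bE\hat A_v+p_v\bE\hat B_v),\quad w_v\le(2+D)p_vq_v.
\]
Summing the first bound gives $K\le(1+D)\kappa^-+o(\kappa)$, and the same holds with $\kappa^+$. Thus
\begin{equation}\label{eq:K}
K=O(D\kappa),\qquad\sum_{v\text{ light}}S_v=O(D^2\kappa)=o(\kappa^2).
\end{equation}
The third bound gives $2\kappa\le2L\le(2+D)N+o(\kappa)$, so $N\to\infty$.

\subsection{Locating the core}
Let $x_1=\min(2x,1)$ and $y_1=\min(2y,1)$. Define
\[
V(s,t)=\sum_v\bar A_v(s)\bar B_v(t),\qquad E(s,t)=\sum_v\hat A_v(s)\bar B_v(t).
\]
The core has $V(X,Y)$ vertices and $V(X,Y)+E(X,Y)$ edges. For $b_v\ge1$ we write $yF_v=U_{1,v}-U_{2,v}$ and $H_v=U_{3,v}-U_{4,v}$, where
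\begin{equation}\label{eq:U}
U_{1,v}=y(b_v-1)\bar A_v(s),\quad U_{2,v}=y\hat A_v(s),\quad U_{3,v}=\hat A_v(s)\bar B_v(t),\quad U_{4,v}=\bar A_v(s)\hat B_v(t).
\end{equation}
These are products of the kind treated in Lemma~\ref{lem:max}. Since $y\le q_v$ and $\hat Z^2\le(Z)_2$, each has mean $O(w_v)$ and second moment $O(S_v)$ at $(x_1,y_1)$. A sink has $H_v=0$ and $yF_v=-y\bar A_v(s)$. By Lemma~\ref{lem:param}, the second moments of these \emph{sink terms} at $x_1$ have sum $O(K)$.

\begin{lemma}\label{lem:uniform}
With suprema taken over $[0,x_1]\times[0,y_1]$,
\[
\bE\sup\big(y|F-f|+|H-\bE H|+|E-\bE E|\big)=o(\kappa),\qquad\bE\sup|V-\bE V|^2=O(N).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:max} and~\eqref{eq:K}, the light vertices (which include the sinks) contribute $o(\kappa)$ to the first expectation. By monotonicity, the heavy vertices contribute $O(\sum_{h_v>D}w_v)=o(\kappa)$. The second bound follows directly from Lemma~\ref{lem:max}.
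\end{proof}

\begin{lemma}\label{lem:XY}
Both $X/x$ and $Y/y$ tend to $1$ in probability.
\end{lemma}
\begin{proof}
Fix $0<\eps<1/2$. By~\eqref{eq:slope} and Lemma~\ref{lem:uniform}, whp $F((1-\eps)x)>0$, and so $X\ge(1-\eps)x$.

For the upper bound we may assume that $s_0=(1+\eps)x\le1$. As $s$ decreases, $F(s)/s$ is a submartingale. Doob's inequality, applied to $F(s)/s+|f(s_0)|/s_0$, gives
\[
\bP(X\ge s_0)\le\frac{\bE|F(s_0)-f(s_0)|}{|f(s_0)|}\le\frac{o(\kappa)}{\eps\kappa^-}=o(1).
\]

Now condition on the labels of the in-stubs, and suppose that $x/2\le X\le x_1$. Since $F(X)=0$, for $t\le y_1$ we have
\[
|H(X,t)-Xg(t)|\le\Xi:=\sup|H-\bE H|+2y\sup|F-f|,
\]
and $\bE\Xi=o(\kappa)$. By~\eqref{eq:slope}, $Xg((1-\eps)y)\ge\eps\kappa^+/4$, so whp $Y\ge(1-\eps)y$. If $t_0=(1+\eps)y\le1$, then $Xg(t_0)\le-\eps\kappa^+/2$. Under our conditioning $H(X,t)/t$ is a submartingale as $t$ decreases. As before, the conditional probability that $Y\ge t_0$ is at most the conditional mean of $2\Xi/(\eps\kappa^+)$. Taking expectations completes the proof.
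\end{proof}

\subsection{The degrees of the core}
\begin{lemma}\label{lem:degrees}
Whp the degree sequence of the core satisfies~\eqref{eq:k} with $k=\lfloor\kappa/10\rfloor$. Its vertices of in- or out-degree greater than $15D$ have total degree $o_p(\kappa)$.
\end{lemma}
\begin{proof}
We may assume that $x/2\le X\le x_1$ and $y/2\le Y\le y_1$. The second sum in~\eqref{eq:k}, taken in the core, is then at least
\[
\sum_{v\text{ light}}A_v(x/2)\,\mathbf 1\{B_v(y/2)\ge2\}.
\]
By Lemma~\ref{lem:bin}~i) this has mean at least $(\kappa^+-o(\kappa))/8$. Its variance is at most $1+D$ times its mean, so whp it exceeds $k$. The other sum is treated in the same way.

The total degree of the heavy vertices in the core is at most its value at $(x_1,y_1)$, which has mean $O(\sum_{h_v>D}w_v)=o(\kappa)$. For light $v$ we have $\bE A_v(x_1)\le2D$, so Lemma~\ref{lem:bin} and Chernoff's bound give
\[
\bP\big(A_v(x_1)>15D,\ B_v(y_1)\ge1\big)\le 8q_v\bP(A_v\ge2)\,2^{-12D}.
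\]
These probabilities have sum $O(K2^{-12D})$, which is $o(1)$ by~\eqref{eq:K} since $D\ge\kappa^{1/4}$. The same holds for out-degrees.
\end{proof}

\subsection{Putting it all together}
We have $\bE V(s,t)=\sum p_v(s)q_v(t)$ and $\bE(V+E)(s,t)=s\sum a_vq_v(t)$. By Lemma~\ref{lem:bin}~i), these are asymptotic to $N$ and $L$ whenever $s\sim x$ and $t\sim y$. Since $N\to\infty$ and $N,\kappa\le L$, Lemmas~\ref{lem:uniform} and~\ref{lem:XY} show that the core has $(1+o_p(1))N$ vertices and $(1+o_p(1))L$ edges.

Given the labels, the core is a configuration model by Lemma~\ref{lem:core}. By Lemma~\ref{lem:degrees} we may apply Lemma~\ref{lem:conn} to it. So a single strong component contains a proportion $1-o_p(1)$ of the vertices and edges of the core, and Theorem~\ref{thm:main} follows.\qed

\section{Proof of Theorems~\ref{thm:clt} and~\ref{thm:barely}}\label{sec:fine}
\subsection{Fluctuations}\label{sec:clt}
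Assume the hypotheses of Theorem~\ref{thm:clt}. If $h_v\ge4$ then $S_v\ge2p_vq_v$, and so $w_v\le2p_vq_v+S_v\le2S_v$. Thus Condition~\ref{cond} holds, and we may choose $D$ so that also $\sum_{h_v>D}S_v=o(\kappa)$. We have $K\le\sum S_v=O(\kappa)$. By Cauchy--Schwarz, $\kappa/2\le K\le(N\sum S_v)^{1/2}$. Hence
\begin{equation}\label{eq:orders}
\kappa^\pm=\Theta(\kappa),\qquad\kappa=O(N),\qquad L=O(N).
\end{equation}
In the core, the sum of the second falling factorials of the degrees is $O_p(\sum S_v)=O_p(\kappa)$. So Lemma~\ref{lem:fine} applies to the core with probability arbitrarily close to $1$ if $C_0$ is large. It gives
\begin{equation}\label{eq:C1V}
|\cC_1|=V(X,Y)+o_p(N/\sqrt\kappa).
\end{equation}

By Lemma~\ref{lem:XY} there is $\eps=\eps_n\to0$ such that whp $(X,Y)$ lies in the box
\[
\{(s,t)\in[0,1]^2:|s/x-1|\le\eps,\ |t/y-1|\le\eps\}.
\]
Consider one of the products in~\eqref{eq:U}, or $\bar A_v\bar B_v$, or $y\bar A_v$ for a sink. Let $U$ and $U'$ be its values at the top and bottom corners of the box. Lemma~\ref{lem:bin}~i) gives $\bE(U'\mid U)\ge(1-2\eps)^3U$, and hence
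\[
\bE(U-U')^2\le\bE\,U(U-U')\le6\eps\,\bE U^2.
\]
By Lemma~\ref{lem:max}, the processes $y(F-f)$ and $H-\bE H$ vary by $o_p(\sqrt\kappa)$ over the box, and $V-\bE V$ varies by $o_p(\sqrt N)$. The equations $F(X)=H(X,Y)=0$ now read
\[
yf(X)+yF(x)=o_p(\sqrt\kappa),\qquad Xg(Y)-Yf(X)+H(x,y)=o_p(\sqrt\kappa).
\]
Here $yF(x)$ and $H(x,y)$ have mean zero and variance $O(\kappa)$. So~\eqref{eq:slope} yields
\[
\kappa^-\Big(\frac Xx-1\Big)=yF(x)+o_p(\sqrt\kappa),\qquad\kappa^+\Big(\frac Yy-1\Big)=yF(x)+H(x,y)+o_p(\sqrt\kappa).
\]
By Lemma~\ref{lem:bin}~i), throughout the box we have
\[
s\,\partial_s\bE V(s,t)=\sum_v\big(p_v(s)-\bP(A_v(s)\ge2)\big)q_v(t)=c^-\kappa^-+O(\eps N),
\]
and likewise $t\,\partial_t\bE V=c^+\kappa^++O(\eps N)$. Together with~\eqref{eq:orders} and~\eqref{eq:C1V}, this gives
\begin{align*}
|\cC_1|&=V(x,y)+c^-yF(x)+c^+\big(yF(x)+H(x,y)\big)+o_p(N/\sqrt\kappa)\\
&=\sum_v\zeta_v+o_p(N/\sqrt\kappa).
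\end{align*}

The $\zeta_v$ are independent and their sum has mean $N$. Since $c^\pm\le N/\kappa$, we have $\sigma^2=O(N+N^2/\kappa)=O(N^2/\kappa)$. Multiply the centred sum by $\sqrt\kappa/N$ and discard the terms~\eqref{eq:U} of the heavy vertices, which changes it by $o(1)$ in $L^2$. Since $\hat Z^3\le(Z)_3+(Z)_2$, each term in~\eqref{eq:U} has third moment at most $(1+h_v)S_v$ at $(x,y)$. The absolute third moments of the remaining summands therefore have sum
\[
O\big(\kappa^{3/2}N^{-2}+D\kappa^{-1/2}\big)=o(1).
\]
Lyapunov's central limit theorem completes the proof of Theorem~\ref{thm:clt}.\qed

\medskip
In the example following that theorem, $\kappa$, $N$ and $\sum S_v$ are $\Theta(n)$, and $\Delta=o(\sqrt n)$. If $\lim y<1$, then $c^+=\Omega(1)$, and a positive proportion of the vertices have some fixed degree $(a,b)$ with $a\ge1$ and $b\ge2$. For these vertices, when $A_v\ge1$, changing $B_v$ from $1$ to $2$ changes $\zeta_v$ by $c^+$. So $\sigma^2=\Omega(n)$. If instead $y\to1$ and $\lim x<1$, we use a fixed degree with $a\ge2$ and $b\ge1$. Then whp $\zeta_v=\bar A_v+c^-(b\bar A_v-A_v)+o(1)$ with $c^-=\Omega(1)$, and again $\sigma^2=\Omega(n)$.

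\subsection{The barely supercritical parameters}
Assume now the hypotheses of Theorem~\ref{thm:barely}, and let $x_0=2Q/R^-$ and $y_0=2Q/R^+$. The tail hypothesis implies that $x_0,y_0\to0$, because only vertices with $a_v,b_v\geq1$ contribute to $R^\pm$. When $a_vs\le1$, each of $\bE\hat A_v(s)$, $\bE\hat A_v(s)^2$ and $\bP(A_v(s)\ge2)$ equals $(1+O(a_vs))\binom{a_v}2s^2$. So~\eqref{eq:expand} and the tail hypothesis give
\[
f(\theta x_0)=mQx_0(\theta-\theta^2+o(1))
\]
for fixed $\theta>0$. Hence $x\sim x_0$, and similarly $y\sim y_0$.

Let $\delta\to0$ slowly, and call $v$ \emph{small} if $h_v\le\delta$. The sinks are small. The vertices which are not small contribute a proportion $o(1)$ of each of
\[
x^2y\sum_v a_vb_v(a_v-1)\sim2LQ\qquad\text{and}\qquad xy^2\sum_v a_vb_v(b_v-1)\sim2LQ.
\]
The two summands for $v$ together bound $S_v$. It follows that
\begin{equation}\label{eq:barely}
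\kappa^-\sim\kappa^+\sim K\sim LQ\sim4\lambda,\qquad\sum_vS_v=O(\kappa),\qquad\sum_{v\text{ not small}}S_v=o(\kappa).
\end{equation}
So the hypotheses in the first sentence of Theorem~\ref{thm:clt} hold, and $N=L-K\sim4mQ^2/(R^-R^+)$.

Next we compute $\sigma^2$. Since $N-K\le c^\pm\kappa^\pm\le N$, we have $c^\pm\sim N/\kappa$. As $\kappa=o(N)$, the terms $\bar A_v\bar B_v$ of $\zeta_v$ are negligible, and so
\[
\frac{\kappa\sigma^2}{N^2}=\frac1\kappa\sum_v\Var\big(2yF_v(x)+H_v(x,y)\big)+o(1).
\]
By~\eqref{eq:barely} we may keep only the small vertices. We may also drop the terms $U_{2,v}$, as $\bE U_{2,v}^2\le yS_v$. What remains is $2U_{1,v}+U_{3,v}-U_{4,v}$, where we now use the formulae~\eqref{eq:U} for sinks too. This vanishes unless $A_v\ge1$, an event of probability at most $\delta$, so its variance is asymptotic to its second moment. Summing over small vertices and using $\sum_v a_v(b_v-1)^2=m(R^+-Q)\sim mR^+$, we find
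\[
\sum\bE U_{1,v}^2\sim xy^2mR^+\sim2\kappa,\qquad\sum\bE U_{3,v}^2\sim\sum\bE U_{4,v}^2\sim\kappa.
\]
The products $U_{1,v}U_{3,v}$ and $U_{1,v}U_{4,v}$ vanish unless $B_v\ge1$, an event which is independent of $U_{1,v}$ and has probability at most $\delta$. The product $U_{3,v}U_{4,v}$ vanishes unless $B_v\ge2$, and $\bP(B_v\ge2\mid B_v\ge1)\le\delta$. By Cauchy--Schwarz, the cross terms have sum $o(\kappa)$. Thus $\kappa\sigma^2/N^2\to4\cdot2+1+1=10$, and
\[
\sigma^2\sim\frac{10L}Q\sim\frac{40mQ}{R^-R^+}.
\]
Part i) of Theorem~\ref{thm:barely} now follows from Theorem~\ref{thm:clt}. Part ii) follows from Lemma~\ref{lem:fine}, applied to the core.

\subsection{Length of the $j$th longest cycle}
We first show that the core vertices of total degree at least $4$ have total degree $o_p(\kappa)$. If $A,B\ge1$ and $A+B\ge4$, then $A+B$ is both $O((A)_2+(B)_2)$ and $O((A)_3+(A)_2(B)_2+(B)_3)$. So at $(x_1,y_1)$ the expected contribution of any vertex is $O(S_v)$, and that of a small vertex is $O(\delta S_v)$. The claim follows from~\eqref{eq:barely}.

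By Lemmas~\ref{lem:uniform} and~\ref{lem:XY}, the core has $E(X,Y)=(1+o_p(1))\kappa$ more edges than vertices. We may therefore condition on a degree sequence for the core with the following properties. It has $m'\sim L\sim\kappa/Q$ edges. It has $(1+o(1))\kappa$ vertices of each of the degrees $(1,2)$ and $(2,1)$. All other vertices have degree $(1,1)$, apart from a set of total degree $o(\kappa)$. In particular, the number of vertices of degree $(1,1)$ is $n_1=m'-(3+o(1))\kappa$.

By Lemma~\ref{lem:fine} it remains to count the sink and source cycles of the core. Distinct cycles of these kinds are disjoint, and whp $\cC_1$ is not one of them. There are $(1+o(1))\kappa$ in-stubs at vertices of out-degree at least $2$. So the expected number of sink cycles of length $\ell$ is at most $\ell^{-1}(1-(1+o(1))\kappa/m')^\ell\le\ell^{-1}e^{-Q\ell/2}$, and the same holds for source cycles. Hence the probability of such a cycle longer than $\alpha'/Q$ tends to $0$ as $\alpha'\to\infty$, uniformly for large $n$.

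Fix $\alpha<\alpha'$ and $r\ge1$. We compute the $r$th factorial moment of the number of these cycles with length in $[\alpha/Q,\alpha'/Q]$. Prescribe that the $i$th cycle has length $\ell_i=z_i/Q$ and has $j_i$ vertices whose degree is not $(1,1)$. If $j_i\ge1$, prescribe also whether it is a sink or a source cycle, as it cannot be both. Put $\ell=\sum\ell_i$ and $j=\sum j_i$.

For each of these $j$ vertices there are $(2+o(1))\kappa$ choices of the vertex together with the stubs it uses. For fixed $j$, repeated vertices are negligible since all degrees are $o(\kappa)$. The expected number of such $r$-tuples is therefore
\[
\big((2+o(1))\kappa\big)^j\,\frac{(n_1)_{\ell-j}}{(m')_\ell}\prod_{i=1}^r\frac1{\ell_i}\binom{\ell_i}{j_i}\sim\prod_{i=1}^r\frac{e^{-3z_i}}{\ell_i}\,\frac{(2z_i)^{j_i}}{j_i!},
\]
uniformly in the lengths, where we used $\ell=o(m')$. For all values of the $j_i$, the expected number is at most $\prod\ell_i^{-1}(3z_i)^{j_i}/j_i!$. So we may sum over the $j_i$ and the two kinds of cycle by dominated convergence. Since
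\[
e^{-3z}\big(1+2(e^{2z}-1)\big)=2e^{-z}-e^{-3z},
\]
summing over the lengths shows that the factorial moment tends to $(\xi_\alpha-\xi_{\alpha'})^r$. The number of cycles in this range is thus asymptotically Poisson with mean $\xi_\alpha-\xi_{\alpha'}$. Letting $\alpha'\to\infty$ proves part iii) of Theorem~\ref{thm:barely}.\qed

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}
We generate $G^*(\bd)$ from a matching of the stubs, chosen uniformly among those that give a simple digraph. In this section $s$ denotes an out-stub and $t$ an in-stub.

Fix $\delta>0$. There are at most $2\sqrt m/\delta$ vertices with $a_v+b_v>\delta\sqrt m$, and if there are any then $\Delta\ge\delta\sqrt m/2$. So their total degree is at most $(4\delta^{-2}+1)J=o(m)$. Hence there is $1\le D=o(\sqrt m)$ such that the vertices with $a_v+b_v>D$ have total degree $o(m)$. We now call these vertices \emph{heavy} and the others \emph{light}. Choose an integer $T\gg\sqrt m$ with $TD=o(m)$. Any $O(T)$ vertices then have total degree $o(m)$.

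\subsection{Switchings}
\begin{lemma}\label{lem:switch}
Let $\Pi$ be a set of $O(T)$ pairs which occurs with positive probability. Let $s$ and $t$ be stubs not used by $\Pi$, at vertices $u$ and $v$. Given $\Pi$, the probability that $s$ is matched to $t$ is at most $(1+o(1))/m$. If $u$ and $v$ are distinct and light, and $\Pi$ has no edge $uv$, then it is at least $(1-o(1))/m$. Both bounds are uniform in $\Pi$, $s$ and $t$.
\end{lemma}
\begin{proof}
Take a matching containing $\Pi$ and $st$. Choose a pair $s't'\notin\Pi$, forming an edge $u'v'$, and switch to $st'$ and $s't$. The result is simple unless $v'=u$, $u'=v$, or one of $uv'$ and $u'v$ is already an edge. This excludes at most $4J$ pairs. No matching is produced twice, so the probability is at most $1/(m-|\Pi|-4J)$.

For the lower bound, reveal the partners $t'$ of $s$ and $s'$ of $t$, at vertices $v'$ and $u'$. Applying the upper bound repeatedly shows that, with probability $1-o(1)$, the vertices $u'$ and $v'$ are distinct and light, lie outside $\{u,v\}$ and are not incident with $\Pi$. Given this, the upper bound shows that $uv$ or $u'v'$ is an edge with probability $O(D^2/m)=o(1)$. So with probability $1-o(1)$, switching to $st$ and $s't'$ gives a simple digraph. Each matching is produced at most $m$ times in this way.
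\end{proof}

By the upper bound, during any $O(T)$ steps of an exploration, the partner of the next stub is within $o(1)$ of uniform in total variation. In particular, with probability $1-o(1)$ it lies at a light vertex which has not been seen before.

\subsection{Large stubs}
It suffices to prove the theorem along a subsequence of any given subsequence. So we may assume that the distributions
\[
i\mapsto\frac1m\sum_{a_v=i}b_v\qquad\text{and}\qquad i\mapsto\frac1m\sum_{b_v=i}a_v
\]
converge to laws $\mu^-$ and $\mu^+$ on $\{0,1,\ldots,\infty\}$. By hypothesis neither is concentrated at $1$. Let $x_r$ and $y_r$ be the probabilities that the branching processes with these offspring laws have at least $r$ individuals. They decrease to limits $x_\infty$ and $y_\infty$. On $(0,1]$, the function $g/m$ converges to a function which is positive below $y_\infty$ and negative above it. Thus $y\to y_\infty$, and similarly $x\to x_\infty$.

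Fix $r$. An out-stub is \emph{large} if at least $r$ edges lie on walks that start with it, and an in-stub is large if at least $r$ edges lie on walks that end with it. An edge or a vertex is large if it has a large stub of each kind.

Whether a stub is large is decided by at most $r$ steps of exploration. So, given boundedly many pairs, any bounded number of other stubs are large asymptotically independently, with probability $x_r$ for in-stubs and $y_r$ for out-stubs. We apply Chebyshev's inequality, noting that at most $2m/i$ vertices have total degree at least $i$. It shows that the numbers of large edges and large vertices are
\begin{equation}\label{eq:large}
mx_ry_r+o_p(m)\qquad\text{and}\qquad\sum_vp_v(x_r)q_v(y_r)+o_p(m).
\end{equation}
The main terms differ from $L$ and $N$ by at most $m(|x_r-x|+|y_r-y|)$. In a strong component with at least $r$ edges, every edge and every vertex is large. Letting $r\to\infty$ proves the theorem if $x_\infty y_\infty=0$, so assume from now on that $x_\infty y_\infty>0$.

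\begin{lemma}\label{lem:link}
Call a pair $(s,t)$ \emph{bad} if both stubs are large but no walk starts with $s$ and ends with $t$. The expected number of bad pairs is at most $(\eps_r+o(1))m^2$, where $\eps_r=x_r-x_\infty+y_r-y_\infty$.
\end{lemma}
\begin{proof}
All but $o(m^2)$ pairs lie at two distinct light vertices. Fix such a pair, regard its two vertices as seen, and fix $\eta>0$. We explore forwards from $s$, which is initially the only active stub. At each step we reveal the partner of an active stub. If its vertex is light and not seen before, the out-stubs of that vertex become active. We stop after $T$ steps, or when no stub is active.

For fixed $i$, let $\chi_i$ be obtained from a sample of $\mu^+$ by truncating it at $i$ and then replacing it by $0$ with probability $1/i$. For large $n$, the number of active stubs dominates a random walk with steps distributed as $\chi_i-1$. As $i\to\infty$, the survival probability of the branching process with offspring $\chi_i$ tends to $y_\infty>0$, and so the walk has positive drift for large $i$. Hence there is $c>0$ such that, with probability at least $y_\infty-\eta$, the exploration lasts $T$ steps and leaves at least $cT$ active stubs. We call this a \emph{success}.

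The stub $t$ is used by this exploration with probability $O(T/m)=o(1)$. Otherwise we explore backwards from $t$ in the same way, regarding all vertices met so far as seen. After decreasing $c$ if necessary, this succeeds with probability at least $x_\infty-\eta$. Success implies that the starting stub is large. So the probability that both stubs are large but some exploration fails is at most $\eps_r+2\eta+o(1)$.

Suppose that both succeed and that no walk from $s$ to $t$ has been revealed. Then all the active stubs are still free, and the two active sets lie at disjoint sets of light vertices. No revealed edge goes from the first set of vertices to the second. Reveal the partners of $\lceil cT\rceil$ active out-stubs in turn. By the lower bound in Lemma~\ref{lem:switch}, as long as no walk has appeared, each partner is an active in-stub with probability at least $cT/(2m)$. So no walk appears with probability at most $\exp(-c^2T^2/(2m))=o(1)$. As $\eta$ was arbitrary, the lemma follows.
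\end{proof}

\subsection{Putting it all together}
Suppose that a large edge and a large vertex, or two large edges, lie in no common strong component. Then a stub of one and a stub of the other form a bad pair, and each bad pair arises in this way boundedly many times. By~\eqref{eq:large}, whp there are at least $mx_\infty y_\infty/2$ large edges.

Fix $\eta>0$ and take $r$ large. By Lemma~\ref{lem:link} and Markov's inequality, with probability at least $1-\eta$ some large edge lies in a strong component containing all but $\eta m$ of the large edges and large vertices. This component contains only large edges and vertices, and any other has at most $\max(r,\eta m)$ edges. Together with~\eqref{eq:large}, this proves Theorem~\ref{thm:simple}.\qed

\section{Concluding Remarks}\label{sec:concl}
We first show that a large constant value of $\kappa$ is not enough in Theorem~\ref{thm:main}. Fix $k\geq 1$, and take $k$ vertices of degree $(2,2)$ and $n-k$ of degree $(1,1)$. Then $x=y=1$, $N=n$ and $\kappa=2k$. There is at most one cycle which consists of vertices of degree $(1,1)$ and has length in $(n/2,2n/3]$. The expected number of them is
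\[
\sum_{n/2<\ell\le2n/3}\frac1\ell\,\frac{(n-k)_\ell}{(n+k)_\ell}\to\int_{1/2}^{2/3}\frac{(1-z)^{2k}}z\,dz>0.
\]
So $|\cC_1|\le2N/3$ with probability bounded away from zero.

Next we show that the thresholds $o(\sqrt\kappa)$ in Condition~\ref{cond} and $o(m)$ for $J$ in Theorem~\ref{thm:simple} cannot be raised. Fix $0<\delta<1$, let $k\to\infty$ and put $d=\lfloor\delta k\rfloor$. Take a set $P$ of $k$ vertices of degree $(d,2)$ and a set $P'$ of $k$ vertices of degree $(2,d)$. This sequence is realised by $2$-regular digraphs on $P$ and $P'$ together with a $(d-2)$-regular bipartite graph directed from $P'$ to $P$. We have
\[
x=y=1,\qquad N=2k,\qquad L=\kappa=m,\qquad h_v\sim\Delta\sim\sqrt{\delta m},\qquad J\le\delta m.
\]
In either of our two models, let $\pi_j$ be the probability that there are exactly $j$ edges from $P$ to $P'$. Switch one of these with an edge from $P'$ to $P$. This can be done in at least $j(kd-O(k))$ ways, even if simplicity must be preserved, and it can be undone in at most $4k^2$ ways. So $\pi_j\le(4/\delta+o(1))\pi_{j-1}/j$, and therefore $\pi_0\ge e^{-4/\delta}-o(1)$. When $j=0$, every strong component has at most $N/2$ vertices and at most $2k=o(L)$ edges.

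In this example both branching processes survive with certainty, but the forward and backward searches become trapped among different vertices of high degree. A directed version of the criterion of~\cite{JPRR} would have to account for this. Condition~\ref{cond} is sufficient but we do not claim that it is necessary, and it would be interesting to characterise the degree sequences for which Theorem~\ref{thm:main} holds. It would also be interesting to find the fluctuations for the power laws of Proposition~\ref{prop:examples}, where we expect stable limits.

Finally, our results for simple digraphs do not cover the barely supercritical regime when $G(\bd)$ is unlikely to be simple. We expect the following.

\begin{conjecture}
Let $\bd$ be the degree sequence of a simple digraph, with $Q>0$, $\kappa\to\infty$ and $\max_vh_v=o(\sqrt\kappa)$. Then the conclusion of Theorem~\ref{thm:main} holds for $G^*(\bd)$.
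\end{conjecture}

\end{document}
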